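\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\La}{\operatorname{La}}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}

\title{Families without a six-element crown can be\\ asymptotically larger than the middle layer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The crown $O_{2t}$ is the poset of height two whose Hasse diagram is a cycle of length $2t$. The maximum size $\La(n,O_{2t})$ of an $O_{2t}$-free family of subsets of $[n]$ is known asymptotically for all crowns except $O_6$ and $O_{10}$. In these two cases the conjecture of Bukh and of Griggs and Lu predicts $(1+o(1))\binom n{\lfloor n/2\rfloor}$. We disprove this prediction for $O_6$, and show that
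\[
(1.2206-o(1))\binom n{\lfloor n/2\rfloor}\le \La(n,O_6)\le\Big(\frac43+o(1)\Big)\binom n{\lfloor n/2\rfloor}.
\]
The upper bound also holds for $O_{10}$. For both posets it improves the constant $1+1/\sqrt2\approx1.7071$ of Griggs and Lu.
\end{abstract}

\section{Introduction}

A family $\F\subseteq 2^{[n]}$ \emph{contains} a poset $P$ if there is an injection $\varphi:P\to\F$ with $\varphi(p)\subset\varphi(q)$ whenever $p<q$. Otherwise $\F$ is \emph{$P$-free}. Let $\La(n,P)$ be the maximum size of a $P$-free family, and put $M_n=\binom n{\lfloor n/2\rfloor}$.

For a graph $G$, the \emph{incidence poset} $P(G)$ consists of the vertices and edges of $G$, with each edge placed above its two ends. For $t\ge3$ the crown $O_{2t}$ is $P(C_t)$. The crown $O_4$ is the butterfly: two elements, both below two others.

\subsection*{Previous results}

Let $e(P)$ be the largest $m$ such that $m$ consecutive layers of a Boolean lattice never contain $P$. Bukh \cite{Bukh} and Griggs and Lu \cite{GL} conjectured that
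\begin{equation}\label{eq:conj}
\La(n,P)=(e(P)+o(1))M_n .
\end{equation}
We have $e(O_4)=2$ and $e(O_{2t})=1$ for $t\ge3$. The following is known about crowns.
\begin{itemize}
\item De Bonis, Katona and Swanepoel \cite{DKS} proved that, for $n\ge3$, $\La(n,O_4)$ is the sum of the two largest binomial coefficients of order $n$.
\item Griggs and Lu \cite{GL} proved $\La(n,O_{2t})=(1+o(1))M_n$ for even $t\ge4$.
\item Lu \cite{Lu} proved the same for odd $t\ge7$.
\end{itemize}
So \eqref{eq:conj} holds for every crown except possibly $O_6$ and $O_{10}$. For these two, the best bounds I am aware of are
\[
M_n\le\La(n,O_{2t})\le\Big(1+\frac1{\sqrt2}+o(1)\Big)M_n\qquad(t=3,5),
\]
up to lower-order terms. The lower bound is trivial. The upper bound is due to Griggs and Lu \cite{GL}, who proved it for $P(G)$ whenever $\chi(G)=3$.

Conjecture \eqref{eq:conj} is known to fail for some other posets. Ellis, Ivan and Leader \cite{EIL} disproved it for the Boolean posets $Q_d$ with $d\ge4$. Tompkins \cite{Tom} disproved it for the diamond $Q_2$, and Patk\'os for $Q_3$ (see \cite{ALS}). Gerbner and Patk\'os derived a counterexample of height two from the daisy-free hypergraphs of \cite{EIL} (see \cite{Tom}).

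\subsection*{New results}

Put $\eta_j=\prod_{i=1}^j(1-2^{-i})$, with $\eta_0=1$, and $\eta=\lim_j\eta_j=0.288788\ldots$. Define
\[
\gamma=\frac\eta2\sum_{j\ge0}\frac{2^{-j(j+2)}}{\eta_j^2}
=\frac\eta2\Big(1+\frac12+\frac1{36}+\frac1{3528}+\cdots\Big)=0.22064\ldots
\]

\begin{theorem}\label{thm:lower}
$\La(n,O_6)\ge(1+\gamma-o(1))M_n$. In particular, \eqref{eq:conj} is false for $O_6$.
\end{theorem}

\begin{theorem}\label{thm:upper}
If $G$ is a fixed graph with $\chi(G)=3$, then $\La(n,P(G))\le(4/3+o(1))M_n$. In particular, this bound holds for $O_6$ and $O_{10}$.
\end{theorem}

\begin{corollary}\label{cor:min}
Among the posets of height two with at most six elements, $O_6$ is the only one for which \eqref{eq:conj} fails.
\end{corollary}

We do not determine the exact constant for $O_6$, and we do not decide \eqref{eq:conj} for $O_{10}$.

\subsection*{Method}

Let $\C$ be a uniformly random maximal chain of $2^{[n]}$. The Lubell function
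\[
\lambda(\F)=\mathbb E|\F\cap\C|=\sum_{F\in\F}\binom n{|F|}^{-1}
\]
satisfies $|\F|\le\lambda(\F)M_n$. The idea of De Bonis, Katona and Swanepoel \cite[Lemmas 1--3]{DKS} is to sort the members of a family into minimal, maximal and other members, and then to count chains with an explicit correction for those that are counted twice. If no chain meets $\F$ more than twice, this count reads
\begin{equation}\label{eq:dks}
\lambda(\F)=1+\Pr(|\F\cap\C|=2)-\Pr(\F\cap\C=\emptyset).
\end{equation}

We use \eqref{eq:dks} in both directions. For Theorem~\ref{thm:lower} we build an $O_6$-free family that meets every maximal chain, and meets a positive proportion of them twice. For Theorem~\ref{thm:upper} we split an arbitrary $P(G)$-free family into almost minimal and almost maximal members, and show that the correction term is at most $(1/4+o(1))\lambda(\F)+o(1)$.

Labelling the ground set by random vectors over a finite field is an idea of Ellis, Ivan and Leader \cite{EIL}, also used in \cite{Tom}. Grebennikov and Marciano \cite{GM} used it to find induced $C_6$-free subgraphs of positive edge density between two layers. In the middle layers their graph has about $2\eta M_n\approx0.58M_n$ vertices, fewer than one layer. Our construction extends theirs, which corresponds to the systems below whose coefficient matrix has full rank.

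Throughout, $S+x$ means $S\cup\{x\}$ and $S-x$ means $S\setminus\{x\}$.

\section{The construction}

Let $k=\lfloor n/2\rfloor$. Assign to each $i\in[n]$ a linear equation
\[
\langle a_i,\xi\rangle=b_i\qquad(a_i\in\mathbb F_2^k,\ b_i\in\mathbb F_2)
\]
in the unknown $\xi\in\mathbb F_2^k$. For $S\subseteq[n]$, let $Z(S)\subseteq\mathbb F_2^k$ be the set of common solutions of the equations indexed by $S$. Call $S$ \emph{consistent} if $Z(S)\ne\emptyset$. Define
\[
\F=\{A\subseteq[n]:|A|=k,\ A\text{ consistent}\}\ \cup\ \{B\subseteq[n]:|B|=k+1,\ B\text{ inconsistent}\}.
\]
A superset of an inconsistent set is inconsistent. Hence every maximal chain meets $\F$, and the last term of \eqref{eq:dks} vanishes.

\begin{lemma}\label{lem:free}
For every choice of the equations, $\F$ is $O_6$-free.
\end{lemma}

\begin{proof}
Suppose that $A_1,A_2,A_3,B_{12},B_{13},B_{23}$ are distinct members of $\F$ with $A_i,A_j\subset B_{ij}$. Then $|A_i|=k$, $|B_{ij}|=k+1$ and $B_{ij}=A_i\cup A_j$. The set $S=A_1\cap A_2$ has size $k-1$.

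We have $A_3\not\subseteq B_{12}$, since otherwise $B_{13}=B_{12}$. Choose $x_3\in A_3\setminus B_{12}$. As $|A_3\setminus A_1|=|A_3\setminus A_2|=1$, the set $A_3-x_3$ lies in both $A_1$ and $A_2$, so it equals $S$. Thus $A_i=S+x_i$ for $i=1,2,3$ and suitable elements $x_i$.

Each $Z(A_i)$ is nonempty, and is cut out of the affine space $Z(S)$ by one linear equation over $\mathbb F_2$. Therefore $|Z(A_i)|\ge|Z(S)|/2>0$. On the other hand, $Z(A_i)\cap Z(A_j)=Z(B_{ij})=\emptyset$ for $i<j$. A nonempty finite set cannot have three disjoint subsets that each contain at least half of it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Choose all the $a_i$ and $b_i$ independently and uniformly at random. Let $c_m$ be the probability that a fixed $m$-set is consistent. Both $\binom nk$ and $\binom n{k+1}$ are $(1-O(1/n))M_n$, so
\begin{equation}\label{eq:size}
\mathbb E|\F|=c_k\binom nk+(1-c_{k+1})\binom n{k+1}=\big(1+c_k-c_{k+1}-O(1/n)\big)M_n .
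\end{equation}
Here $c_k-c_{k+1}$ is the probability that $[k]$ is consistent and $[k+1]$ is not.

Condition on $a_1,\dots,a_k$, and suppose that their span has dimension $k-j$. Then $[k]$ is consistent with probability $2^{-j}$. Given this, $[k+1]$ is inconsistent exactly when $a_{k+1}$ lies in that span and $b_{k+1}$ differs from the value forced by the first $k$ equations. This has probability $2^{-j}/2$. Hence
\[
c_k-c_{k+1}=\frac12\sum_{j=0}^k4^{-j}\rho_{k,j},
\]
where $\rho_{k,j}$ is the probability that a uniformly random $k\times k$ matrix over $\mathbb F_2$ has rank $k-j$.

To count the matrices of rank $r=k-j$, choose the image and then a linear surjection onto it. This gives the standard formula
\[
\rho_{k,j}=2^{-k^2}\prod_{i=0}^{r-1}\frac{2^k-2^i}{2^r-2^i}\ \prod_{i=0}^{r-1}(2^k-2^i)
=2^{-j^2}\frac{\eta_k^2}{\eta_j^2\,\eta_{k-j}} .
\]
For fixed $j$ this tends to $2^{-j^2}\eta/\eta_j^2$ as $k\to\infty$. Since $\rho_{k,j}\le1$, dominated convergence gives $c_k-c_{k+1}\to\gamma$. By \eqref{eq:size}, some choice of the equations gives $|\F|\ge(1+\gamma-o(1))M_n$. This family is $O_6$-free by Lemma~\ref{lem:free}.
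\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:min}]
We use two results from \cite{GL}. Every poset $P$ of height two satisfies $\La(n,P)\le(2+o(1))M_n$. If its Hasse diagram is a tree, then $\La(n,P)=(1+o(1))M_n$. Recall also that $\La(n,P)\ge(e(P)-o(1))M_n$ always holds.

Let $P$ have height two and at most six elements. If its Hasse diagram is a forest, then $P$ is contained in a tree poset of height two, so \eqref{eq:conj} holds with $e(P)=1$. If the diagram contains a $4$-cycle, then $P$ contains $O_4$, so \eqref{eq:conj} holds with $e(P)=2$. Otherwise the diagram is a chordless $6$-cycle, and $P=O_6$.
\end{proof}

\section{The upper bound}

\subsection{Counting chains}

Let $I=[n/2-n^{2/3},\,n/2+n^{2/3}]$, and take $n$ large enough that $I\subseteq[n/3,2n/3]$. Fix a poset $P$ of height two with $r$ elements. Let $\F$ be a $P$-free family whose members all have their sizes in $I$.

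Call a set $S\subseteq[n]$ with $|S|\in I$ \emph{low} if fewer than $r$ members of $\F$ are proper subsets of $S$, and \emph{high} otherwise. We do not require $S\in\F$. A high set has fewer than $r$ proper supersets in $\F$. Indeed, otherwise $\F$ would have $r$ members that all lie below $r$ other members, and so would contain $P$.

Let $\A_k$ be the family of low members of $\F$ of size $k$, and $\B_k$ the family of high members of $\F$ of size $k+1$. Let $H_k$ be the bipartite inclusion graph between $\A_k$ and $\B_k$. Every member of $\F$ is a vertex of exactly one $H_k$.

The next lemma is the form of \eqref{eq:dks} that we need. A related reduction to consecutive layers appears in \cite{GL,Lu}.

\begin{lemma}\label{lem:chains}
With this notation,
\[
\lambda(\F)\le1+\sum_k\frac{|E(H_k)|}{(n-k)\binom nk}+O_r(n^{-1/3}).
\]
\end{lemma}

\begin{proof}
Call a maximal chain \emph{bad} if it contains a low set $S$ together with a member of $\F$ properly below $S$, or a high set $S$ together with a member of $\F$ properly above $S$.

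Condition on $S\in\C$, where $|S|\in I$. A given member $A\subsetneq S$ of $\F$ is nonempty, so it lies on $\C$ with probability $\binom{|S|}{|A|}^{-1}\le3/n$. In the same way, a given member $B\supsetneq S$ lies on $\C$ with probability at most $3/n$. So $S$ makes $\C$ bad with conditional probability at most $3r/n$. Summing over the layers with sizes in $I$ gives
\[
\Pr(\C\text{ is bad})\le(2n^{2/3}+1)\frac{3r}n=O_r(n^{-1/3}).
\]

Suppose that $\C$ is not bad and contains members $A\subsetneq B$ of $\F$. Then $A$ is low and $B$ is high. No set of $\C$ lies strictly between them, because such a set could be neither low nor high. Thus $\C$ contains at most two members of $\F$, and if it contains two then they form an edge of some $H_k$.

A bad chain contains fewer than $r$ members of $\F$, since a chain of $r$ sets contains $P$. Finally, a given edge of $H_k$ lies on $\C$ with probability $1/\big((n-k)\binom nk\big)$. Taking the expectation of $|\F\cap\C|$ proves the lemma.
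\end{proof}

\subsection{Average degree between two layers}

Let $1\le k\le n-2$, and let $L_k$ be the inclusion graph between the $k$-subsets and the $(k+1)$-subsets of $[n]$. Its maximum degree is $\Delta=\max(k+1,n-k)$. The \emph{direction} of an edge $\{A,A+x\}$ is $x$. A \emph{hexagon} is a $6$-cycle
\[
S+x,\quad S+x+y,\quad S+y,\quad S+y+z,\quad S+z,\quad S+z+x,
\]
where $|S|=k-1$ and $x,y,z\notin S$ are distinct.

Every path with three edges in $L_k$ has the form $S+x,\ S+x+y,\ S+y,\ S+y+z$. The path determines $S$ and $\{x,y,z\}$, so it lies in exactly one hexagon.

\begin{lemma}\label{lem:degree}
Let $H$ be an induced subgraph of $L_k$ with $N$ vertices that contains exactly $h$ hexagons. Then
\[
2|E(H)|\le\Big(\frac\Delta2+24\Big)N+\frac{48h}{\Delta^2}.
\]
\end{lemma}

\begin{proof}
Let $T$ be the adjacency matrix of $H$. Let $W_j=\mathbf 1^{\mathsf T}T^j\mathbf 1$ be the number of walks with $j$ edges in $H$. Thus $W_0=N$ and $W_1=2|E(H)|$.

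\medskip\noindent\emph{Step 1: paths inside hexagons.}
Let $p_3$ be the number of paths with three edges in $H$. Let $p_4$ be the number of paths with four edges in $H$ that lie in a hexagon of $L_k$. Paths are unoriented, and each path counted here lies in exactly one hexagon.

Consider a hexagon of $L_k$, and recall that $H$ is induced.
\begin{itemize}
\item If at most four of its vertices are in $H$, it contributes nothing to $p_4$.
\item If exactly five are in $H$, it contributes $1$ to $p_4$ and $2$ to $p_3$.
\item If all six are in $H$, it contributes $6$ to each.
\end{itemize}
Therefore
\begin{equation}\label{eq:paths}
2p_4\le p_3+6h\le\tfrac12W_3+6h .
\end{equation}

\noindent\emph{Step 2: from paths to walks.}
For a vertex $v$ of $H$ and $x\in[n]$, let $c(v,x)$ be the number of paths $v,v',v''$ in $H$, with $v''\ne v$, whose second edge has direction $x$. If $|v|=k$, these paths have the form $v,\ v+y,\ v+y-x$ with $x\in v$. If $|v|=k+1$, they have the form $v,\ v-y,\ v-y+x$ with $x\notin v$. In both cases $c(v,x)\ne0$ for at most $\Delta$ values of $x$.

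Take two different paths counted by $c(v,x)$, with first directions $y$ and $z$. Their union is a path with four edges and middle vertex $v$. It lies in the hexagon on $x,y,z$ with $S=v-x$ in the first case, and with $S=v-y-z$ in the second. The union determines $v$, $x$ and the two paths. Hence
\begin{equation}\label{eq:pairs}
\sum_{v}\sum_xc(v,x)\big(c(v,x)-1\big)\le2p_4 .
\end{equation}

Let $d(v)\le\Delta$ be the degree of $v$ in $H$, and let $w(v)\le\Delta^2$ be the number of walks with two edges that start at $v$. Then $\sum_xc(v,x)=w(v)-d(v)$. By the Cauchy--Schwarz inequality,
\begin{align*}
w(v)^2&\le\big(w(v)-d(v)\big)^2+2\Delta^3\le\Delta\sum_xc(v,x)^2+2\Delta^3\\
&\le\Delta\sum_xc(v,x)\big(c(v,x)-1\big)+3\Delta^3 .
\end{align*}
Sum over $v$, and use $W_4=\sum_vw(v)^2$ together with \eqref{eq:paths} and \eqref{eq:pairs}. This gives
\begin{equation}\label{eq:walks}
W_4-\frac\Delta2W_3\le6\Delta h+3\Delta^3N .
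\end{equation}

\noindent\emph{Step 3: from walks to edges.}
Put $\theta=\Delta/2$. We have $(s-\theta)(s^3-\theta^3)\ge0$ for all real $s$. Since $T$ is symmetric, the matrix $(T-\theta\,\mathrm{Id})(T^3-\theta^3\,\mathrm{Id})$ is positive semidefinite. Evaluating its quadratic form at $\mathbf 1$ gives
\[
\theta^3(W_1-\theta W_0)\le W_4-\theta W_3 .
\]
Apply \eqref{eq:walks} and divide by $\theta^3=\Delta^3/8$.
\end{proof}

\subsection{There are few hexagons}

The next lemma lets us treat $O_{10}$ together with $O_6$. For the edge Tur\'an problem in the hypercube, Peji\'c \cite{Pej} similarly used the fact that a $C_{10}$-free subgraph has few $6$-cycles.

\begin{lemma}\label{lem:few}
Let $\chi(G)=3$. There is a sequence $\varepsilon_n\to0$, depending only on $G$, with the following property. If $H$ is an induced subgraph of $L_k$ whose $N$ vertices form a $P(G)$-free family, then $H$ contains at most $\varepsilon_nn^3N$ hexagons.
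\end{lemma}

\begin{proof}
Let $t(m)$ be the maximum number of triangles in a $G$-free graph on $m$ vertices. We first recall why $t(m)=o(m^3)$. Erd\H{o}s \cite{Erd} proved that, for fixed $s$, a $3$-uniform hypergraph on $m$ vertices with no complete $3$-partite subhypergraph with parts of size $s$ has $o(m^3)$ edges. Apply this to the hypergraph of triangles, with $s=|V(G)|$. Such a subhypergraph would give a copy of $K_{s,s,s}$, which contains $G$.

Put $\varepsilon_n=\max_{1\le m\le n}t(m)/(mn^2)$. The terms with $m\le\sqrt n$ are at most $1/n$, and the others are at most $t(m)/m^3$. So $\varepsilon_n\to0$.

For each $(k-1)$-set $S$, define a graph $G_S$ as follows. Its vertices are the $x\notin S$ with $S+x\in V(H)$. Two such vertices $x,y$ are adjacent if $S+x+y\in V(H)$. A copy of $G$ in $G_S$ would give a copy of $P(G)$ in $V(H)$, so $G_S$ is $G$-free. The hexagons of $H$ correspond to the triangles of the graphs $G_S$. Each $k$-set in $V(H)$ gives a vertex in exactly $k$ of these graphs. Hence the number of hexagons is at most
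\[
\sum_S\varepsilon_nn^2|V(G_S)|\le\varepsilon_nn^2kN\le\varepsilon_nn^3N.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}

Let $\F$ be $P(G)$-free. By the Chernoff bound, at most $2^{n+1}\exp(-2n^{1/3})=o(M_n)$ subsets of $[n]$ have size outside $I$. Discard these from $\F$, and define $\A_k$, $\B_k$ and $H_k$ as above, with $P=P(G)$.

Each nonempty $H_k$ is an induced subgraph of $L_k$, and has $k=n/2+O(n^{2/3})$. So $\Delta=(1/2+o(1))n$, and Lemmas~\ref{lem:degree} and~\ref{lem:few} give
\[
|E(H_k)|\le\Big(\frac18+o(1)\Big)\,n\,\big(|\A_k|+|\B_k|\big),
\]
uniformly in $k$ and $\F$. We have $(n-k)\binom nk=(k+1)\binom n{k+1}$, and both $n-k$ and $k+1$ are $(1/2+o(1))n$. Therefore
\[
\frac{|E(H_k)|}{(n-k)\binom nk}\le\Big(\frac14+o(1)\Big)\left(\frac{|\A_k|}{\binom nk}+\frac{|\B_k|}{\binom n{k+1}}\right).
\]
The families $\A_k$ and $\B_k$ partition $\F$. Summing over $k$ and applying Lemma~\ref{lem:chains}, we obtain
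\[
\lambda(\F)\le1+\Big(\frac14+o(1)\Big)\lambda(\F)+o(1).
\]
Thus $\lambda(\F)\le4/3+o(1)$, and $|\F|\le(4/3+o(1))M_n$. \qed

\section{What remains open}

We have shown that
\[
1.2206<\liminf_{n\to\infty}\frac{\La(n,O_6)}{M_n}\le\limsup_{n\to\infty}\frac{\La(n,O_6)}{M_n}\le\frac43 .
\]
It remains to decide whether the limit exists and to find it. For families inside the two middle layers, the corresponding limit exists by a theorem of Ai, Liu and Song \cite{ALS}. Our construction uses only two middle layers, so that limit also lies in $[1+\gamma,4/3]$.

The only crown for which \eqref{eq:conj} is now undecided is $O_{10}$. Our construction does not exclude it. For example, take $k=2$ and the equations
\[
u:\ \xi_1=0,\qquad w:\ \xi_1=1,\qquad x:\ \xi_2=0,\qquad y:\ \xi_2=1,\qquad z:\ \xi_1+\xi_2=0 .
\]
The pairs $ux,\ uy,\ uz,\ wz,\ wx$ are consistent, and the unions of cyclically consecutive pairs are five distinct inconsistent triples.

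\end{document}
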